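\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand\finbox{~\hfill$\Box$}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm i}
\numberwithin{equation}{section}
\title{The transition value for minimal partitions\\ of anisotropic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every odd $k\geq5$, we prove that $k$ equal strips form a spectral minimal partition of the flat torus $T(1,b)$ if and only if $b\leq 2/\sqrt{k^2-1}$. This was conjectured by Bonnaillie-No\"el and L\'ena. For $k=3$, where the conjectured value is $1/\sqrt2$, we prove minimality for $b\leq 2/3$.
\end{abstract}

\section{Introduction}\label{s1}
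Let $T(a,b)=(\mathbb R/a\mathbb Z)\times(\mathbb R/b\mathbb Z)$ be a flat torus. A $k$-partition is a family $\mathcal D=(D_1,\dots,D_k)$ of disjoint, nonempty, connected open subsets, called domains. Writing $\lambda(D)$ for the lowest Dirichlet eigenvalue of $D$, we put, as in \cite{HHOT},
\begin{equation}
\Lambda_k(\mathcal D)=\max_i\lambda(D_i)\,,\qquad \mathfrak L_k(T(a,b))=\inf_{\mathcal D}\Lambda_k(\mathcal D)\,.
\end{equation}
A partition whose energy $\Lambda_k(\mathcal D)$ equals this infimum is called minimal. We take $a=1$. The strips
\begin{equation}\label{strips}
D_i=\big(\,(i-1)/k\,,\,i/k\,\big)\times(\mathbb R/b\mathbb Z)\,,\qquad i=1,\dots,k\,,
\end{equation}
have energy $k^2\pi^2$. The transition value $b_k$ is the supremum of those $b$ for which they are minimal. For $k$ even the strips are nodal domains and $b_k=2/k$ (see \cite{HHO}). We deal here with $k$ odd, and our main result is the following.

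\begin{theorem}\label{main}~\\
Let $k\geq3$ be odd. Put $b_k^*=2/\sqrt{k^2-1}$ for $k\geq5$, and $b_3^*=2/3$.
\begin{enumerate}
\item[(i)] If $b\leq b_k^*$, then $\mathfrak L_k(T(1,b))=k^2\pi^2$.
\item[(ii)] If $b<b_k^*$, every minimal $k$-partition is given by \eqref{strips}, up to a translation and sets of measure zero.
\item[(iii)] If $b>2/\sqrt{k^2-1}$, then $\mathfrak L_k(T(1,b))<k^2\pi^2$.
\end{enumerate}
In particular
$$
b_k=\frac{2}{\sqrt{k^2-1}}\quad\mbox{for all odd }k\geq5\,,\qquad\mbox{and}\qquad \frac23\leq b_3\leq\frac1{\sqrt2}\,.
$$
\end{theorem}

\begin{remark}~\\
For $k$ odd, Helffer and Hoffmann-Ostenhof \cite{HHO} proved $b_k\geq1/k$. Bonnaillie-No\"el and L\'ena \cite{BL} made this inequality strict, proved (iii), and conjectured that $b_k=2/\sqrt{k^2-1}$ for all odd $k\geq3$. In \cite{Le} the conjecture is traced to an observation of Helffer. The best earlier lower bound that we know is L\'ena's $b_k\geq1/\sqrt{k^2-1/8}$ (see \cite{Le}). Theorem \ref{main} proves the conjecture for every odd $k$ except $k=3$. For $k=3$ it raises the lower bound from about $0.336$ to $2/3$, and the range $2/3<b\leq1/\sqrt2$ remains open.
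\end{remark}

The lower bounds of \cite{HHO,BL,Le} rest on the exclusion of domains homeomorphic to a disk. This cannot work up to the transition value, where there are partitions into disks with energy $k^2\pi^2$. We allow disks, and exclude instead the domains which wind around the torus in the $x$-direction. Without such domains, the covering argument of \cite{HHO,BL} applies; it is recalled in Section \ref{s2}. A winding domain has a small mean width (Section \ref{s3}). On the other hand, its ground state, suitably twisted, is close to a trigonometric polynomial (Section \ref{s5}). Combined with Carleman's differential inequality (Section \ref{s4}), this forces a larger mean width when $k\geq5$ (Section \ref{s6}). The case $k=3$ is treated in Section \ref{s7} by a Neumann cut. Section \ref{s8} completes the proof and gives a consequence for cylinders.

\section{Reminder on antiperiodic functions}\label{s2}
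In Sections \ref{s2}--\ref{s7} we work on the torus $T(1,b_k^*)$ dilated by the factor $k\pi$, that is on
$$
T=T(L,h)\,,\qquad L=k\pi\,,\qquad h=k\pi b_k^*\,.
$$
We put $\kappa=1/k$ and $\eta=2\pi/h$. Thus $\eta^2=1-\kappa^2$ if $k\geq5$, and $\eta=1$ if $k=3$. In both cases $h\geq2\pi$. The mean value of an $L$-periodic function $F(x)$ is denoted by $\av F$. Assertions (i) and (ii) will follow from the next statement.

\begin{proposition}\label{key}~\\
If a $k$-partition of $T$ satisfies $\lambda(D_i)\leq1$ for all $i$, then $\lambda(D_i)=1$ for all $i$.
\end{proposition}

We fix such a partition; no regularity is assumed. Let $u_i$ be a positive ground state of $D_i$, extended by zero, and let
$$
Q(w)=\int_0^L\!\!\int_0^h\big(|\nabla w|^2-|w|^2\big)\,dy\,dx\,,
$$
so that $Q(u_i)\leq0$. Norms without a subscript are $L^2$-norms, over $(0,L)\times(0,h)$ or over a vertical circle.

A complex-valued $H^1_{\rm loc}$ function on $\mathbb R\times(\mathbb R/h\mathbb Z)$ is {\bf antiperiodic} if $w(x+L,y)=-w(x,y)$. Expanding it in the orthonormal basis $(Lh)^{-1/2}e^{\ii(\kappa mx+\eta ny)}$, with $m$ odd and $n\in\mathbb Z$, we get
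$$
Q(w)=\sum q_{mn}|\hat w_{mn}|^2\,,\qquad q_{mn}=\kappa^2m^2+\eta^2n^2-1\,.
$$
Exactly $k-1$ of the $q_{mn}$ are negative, those with $n=0$ and $|m|<k$. We call $w$ {\bf admissible} if the corresponding $k-1$ coefficients vanish. An admissible function splits as
\begin{equation}\label{split}
w=p+r\,,\qquad Q(w)=Q(r)\geq0\,,
\end{equation}
where $p$ collects the modes with $q_{mn}=0$ and $r$ those with $q_{mn}>0$.

We say that a domain {\bf winds} if it contains a closed curve whose projection to $\mathbb R/L\mathbb Z$ has nonzero degree. If $D_i$ does not wind, the first coordinate has a continuous determination $\xi_i:D_i\to\mathbb R$. We then put
\begin{equation}\label{vi}
v_i=e^{\ii\kappa(x-\xi_i)}\,u_i\,.
\end{equation}
The factor is locally constant, equal to $\pm1$, over $D_i$. Hence $v_i$ is antiperiodic and $Q(v_i)=Q(u_i)$.

The following lemma is essentially contained in \cite[Section 2.3]{BL}. A general homological version is given in \cite{BCCM}.

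\begin{lemma}\label{nowind}~\\
If no domain winds, then $\lambda(D_i)=1$ for all $i$.
\end{lemma}
{\bf Proof.}\\
There is a nonzero admissible combination $w=\sum a_iv_i$, and
$$0\leq Q(w)=\sum|a_i|^2Q(u_i)\leq0\,.$$
Thus $w=p$ is real analytic and cannot vanish on an open set. So every $a_i$ is nonzero and every $Q(u_i)$ is zero.\finbox

\section{Necessary conditions}\label{s3}
For a domain $D$ we introduce the slices $J(x)=\{y:(x,y)\in D\}$ and their total length $\ell(x)$, so that $|D|=L\av\ell$. As in Pleijel's argument \cite{Pl}, we control areas by the Faber--Krahn inequality. Let $j_0=2.4048\ldots$ be the first zero of the Bessel function $J_0$.

\begin{proposition}\label{area}~\\
Every winding domain satisfies $\av\ell\leq h-(1-\kappa)j_0^2$. In particular
\begin{equation}\label{width}
\av\ell<1.79\quad\mbox{if }k\geq5\,,\qquad\qquad\av\ell<2.43\quad\mbox{if }k=3\,.
\end{equation}
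\end{proposition}
{\bf Proof.}\\
Suppose that $D_1$ winds. It contains a closed curve whose homology class is a nonzero multiple of a primitive class $(n_1,n_2)$ with $n_1\neq0$. Let $i\neq1$. Closed curves in $D_i$ have intersection number zero with this curve, so their classes are multiples of $(n_1,n_2)$. Therefore $D_i$ lifts isometrically to the cylinder $\mathbb R^2/\mathbb Z(n_1L,n_2h)$, whose circumference is at least $L$.

Let $A$ be a smooth relatively compact open set in this cylinder with $|A|<\pi j_0^2$. If all its boundary curves are contractible, then $A$ is covered by the disks which they bound. These disks lift to the plane, so $|\partial A|^2\geq4\pi|A|$. Otherwise at least two boundary curves are not contractible. Then $|\partial A|\geq2L>2\pi j_0$, and the same inequality holds.

If we had $|D_i|<\pi j_0^2$, Schwarz symmetrization would therefore apply to test functions in $D_i$ and give $\lambda(D_i)\geq\pi j_0^2/|D_i|>1$. Hence $|D_1|\leq Lh-(k-1)\pi j_0^2$, as claimed. For $k\geq5$ the bound on $\av\ell$ decreases with $k$, and it equals $1.786\ldots$ for $k=5$. For $k=3$ it equals $2.427\ldots$\finbox

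\section{Around Carleman's inequality}\label{s4}
\subsection{The differential inequality}
Let $D$ be one of the domains and $u$ a positive ground state of $D$. Put
$$
f(x)=\int_0^hu^2\,dy\,,\qquad g=\sqrt f\,.
$$
Testing the equation of $u$ with $\chi(x)u$, for smooth $\chi$, shows that $f\in W^{2,1}$ and
\begin{equation}\label{fpp}
f''=2\int_0^h\big(|\nabla u|^2-\lambda(D)u^2\big)\,dy\,.
\end{equation}
In the rest of this section $D$ winds. It then meets every vertical circle, so $f>0$ and $g\in W^{2,1}$. Define
$$
V(x)=\frac1{f(x)}\int_0^hu_y^2\,dy\,.
$$
Since $f''=2gg''+2g'^2$ and $g'^2\leq\int u_x^2\,dy$, we obtain the classical inequality of Carleman \cite{Ca}:
\begin{equation}\label{carl}
g''\geq(V-1)\,g\qquad\mbox{a.e.}
\end{equation}
For almost every $x$ we have $u(x,\cdot)\in H^1_0(J(x))$. By the one-dimensional Poincar\'e inequality,
\begin{equation}\label{arc}
J(x)\mbox{ is the whole circle, or contains an arc of length }\pi/\sqrt{V(x)}\,.
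\end{equation}

\subsection{Two applications}
The first lemma says that $f$ is far from constant.

\begin{lemma}\label{osc}~\\
If $k\geq5$, then $\av f\av{f^{-1}}\geq15$. If $k=3$ and $D$ contains no vertical circle, then $\av f\av{f^{-1}}\geq5$.
\end{lemma}
{\bf Proof.}\\
Put $\delta=\frac14$ in the first case and $\delta=0$ in the second. By \eqref{arc} and $h\geq2\pi$, we have $\ell\geq\pi(V+\delta)^{-1/2}$. Integrating \eqref{carl} gives $\av{Vg}\leq\av g$. H\"older's inequality then yields
$$
1\leq\av{(V+\delta)g}\,\av{g^{-1}}\,\av{(V+\delta)^{-1/2}}^2\leq(1+\delta)\,X\,\frac{\av\ell^2}{\pi^2}\,,\qquad X=\av g\av{g^{-1}}\,.
$$
By \eqref{width}, $X\geq2.46$ in the first case and $X\geq1.67$ in the second. Let $A^2$ and $B^2$ be the variances of $g$ and $g^{-1}$. Their covariance is $1-X$, so $AB\geq X-1$ and
$$
\av f\av{f^{-1}}=\big(\av g^2+A^2\big)\big(\av{g^{-1}}^2+B^2\big)\geq(X+AB)^2\geq(2X-1)^2\,.
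$$
The last quantity exceeds $15$, respectively $5$.\finbox

\medskip
The second lemma bounds the mean width from below, unless $g$ is very small on a substantial set.

\begin{lemma}\label{calib}~\\
Suppose that $g\leq1.6$. Put $t=g/1.6$ and $U=\max(V,16)$. Then
\begin{equation}\label{lower}
\av\ell\geq2\,\big\langle\min\big(1\,,\,1.31\,t^{1/5}U^{1/4}\big)\big\rangle\,.
\end{equation}
\end{lemma}
{\bf Proof.}\\
We add a total derivative to $\ell$. Let
$$
s=g'/g\,,\qquad c=(1+s^2)^{-1/2}\,,\qquad\omega=\min\big(5\,t^{1/5},\,4.28\,t^{1/7}\big)\,.
$$
The two expressions in $\omega$ agree at the value $\omega_*=4.28^{7/2}\,5^{-5/2}\in(2.9,3)$. Almost everywhere $\omega'=\varepsilon\omega s$, where $\varepsilon=\frac15$ if $\omega<\omega_*$, and $\varepsilon=\frac17$ if $\omega_*\leq\omega\leq4.28$.

The function $\Phi=\omega sc$ is periodic and absolutely continuous. We have $(sc)'=c^3s'$, and $s'\geq V-1-s^2$ by \eqref{carl}. Using $c^3(1+s^2)=c$ and $s^2c=1/c-c$, we get
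\begin{equation}\label{Phi}
\ell+\Phi'\geq\ell+\omega\Big(Vc^3-(1+\varepsilon)c+\frac\varepsilon c\Big)\,.
\end{equation}
Since $\av{\Phi'}=0$, it suffices to bound the right side from below by
$$\min\big(2\,,\,2.62\,t^{1/5}U^{1/4}\big)\,.$$

If $J(x)$ is the whole circle, the right side of \eqref{Phi} is at least $2\pi-\omega>2$, because $c\leq1$. Otherwise, by \eqref{arc}, it is at least
$$
F(\omega,V,c)=\frac\pi{\sqrt V}+\omega\Big(Vc^3-(1+\varepsilon)c+\frac\varepsilon c\Big)\,.
$$
We study $F$ for arbitrary $V>0$ and $c>0$.

\medskip\noindent{\it The case $\omega\geq1.9$.} The inequality of arithmetic and geometric means gives
$$
\frac\pi{\sqrt V}+\omega Vc^3\geq3\Big(\frac{\pi^2\omega}4\Big)^{1/3}c\geq4.05\,\omega^{1/3}c\,.
$$
Therefore
$$
F\geq\frac{P_\varepsilon(\omega)}\omega\,c+\frac{\varepsilon\omega}c\,,\qquad P_\varepsilon(\omega)=4.05\,\omega^{4/3}-(1+\varepsilon)\,\omega^2\,.
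$$
The function $P_\varepsilon$ first increases and then decreases, and
$$
P_{1/5}(1.9)>5.19\,,\quad P_{1/5}(3)>6.7\,,\quad P_{1/7}(2.9)>7.1\,,\quad P_{1/7}(4.28)>7.2\,.
$$
So $\varepsilon P_\varepsilon(\omega)\geq1$ for $1.9\leq\omega\leq4.28$, and $F\geq2\sqrt{\varepsilon P_\varepsilon(\omega)}\geq2$.

\medskip\noindent{\it The case $\omega<1.9$.} Now $\varepsilon=\frac15$ and $\omega=5t^{1/5}$. We must show that
$$F\geq\min\big(2\,,\,0.524\,\omega\,U^{1/4}\big)\,.$$
The function $F$ is affine in $\omega$, positive at $\omega=0$, and at least $2$ at $\omega=1.9$. Hence $F\geq2\omega/1.9\geq1.048\,\omega$, which settles the case $V\leq16$.

For $V>16$, write $F=F_0+F_1$ with
$$
F_0=\omega\Big(Vc^3+\frac1{5c}\Big)\geq\frac{4}{15^{3/4}}\,\omega V^{1/4}\geq0.524\,\omega V^{1/4}\,,\qquad F_1=\frac\pi{\sqrt V}-\frac65\,\omega c\,.
$$
If $F_1\geq0$ we are done. If $F_1<0$, put $\tau=1.9/\omega>1$. By the first case,
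$$
F\geq F_0+\tau^2F_1=F(1.9\,,\,\tau^{-4}V\,,\,\tau c)\geq2\,.
$$
This proves the lemma.\finbox

\section{Lifting argument}\label{s5}
Let $\mathcal I$ be the set of indices of the winding domains, and assume $\mathcal I\neq\emptyset$. For $i\notin\mathcal I$ we keep the function $v_i$ of \eqref{vi}. For $i\in\mathcal I$, with $f_i=\int u_i^2\,dy$, we put
$$
\mu_i=\av{f_i^{-1}}^{-1/2}\,,\qquad\theta_i(x)=\kappa\mu_i^2\int_0^x\frac{dx'}{f_i(x')}\,,\qquad v_i=e^{\ii\theta_i}u_i\,.
$$
Since $\theta_i(x+L)=\theta_i(x)+\pi$, the function $v_i$ is antiperiodic, and
$$
Q(v_i)=Q(u_i)+\int_0^Lf_i\,\theta_i'^2\,dx\leq\kappa^2L\mu_i^2\,.
$$
We choose a nonzero admissible combination $w=\sum_{i=1}^ka_iv_i$. It satisfies
\begin{equation}\label{cost}
Q(w)\leq\kappa^2L\sum_{i\in\mathcal I}|a_i|^2\mu_i^2\,.
\end{equation}
For the rest of this section, $k\geq5$. Lemma \ref{osc} gives $L\mu_i^2\leq\|u_i\|^2/15$, whence
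\begin{equation}\label{cost2}
Q(w)\leq\frac{\kappa^2}{15}\,\|w\|^2\,.
\end{equation}

\begin{lemma}\label{rem}~\\
The function $r$ in \eqref{split} satisfies
$$
\|r\|^2\leq\frac{k^2}8\,Q(w)\,,\qquad\|r_y\|^2\leq\frac{k^2}8\,Q(w)\,,\qquad\sup_x\|r(x,\cdot)\|^2\leq\frac{k^2}{2L}\,Q(w)\,.
$$
\end{lemma}
{\bf Proof.}\\
We have $k^2q_{mn}=m^2-1+(n^2-1)(k^2-1)$. When this number is positive, it is at least $8\max(1,n^2)$. This gives the first two bounds.

By the Cauchy--Schwarz inequality in $m$, the third bound follows if, for every $n$,
$$
\sum_{m\,:\,q_{mn}>0}\frac1{k^2q_{mn}}\leq\frac12\,.
$$
For $|n|=1$ the sum is $2\sum_{j\geq1}\frac1{4j(j+1)}=\frac12$. For $n=0$ it is $2\sum_{j\geq1}\frac1{4j(j+k)}\leq\frac12$. For $|n|\geq2$ it is at most $\sum_{m\ \rm odd}(m^2+71)^{-1}<\frac14$.\finbox

\medskip
By \eqref{cost2} and Lemma \ref{rem}, $\|r\|^2\leq\|w\|^2/120$. So $p\neq0$, and we normalize $w$ by
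$$
\av{\sigma^2}=1\,,\qquad\mbox{where }\ \sigma(x)=\|p(x,\cdot)\|\,.
$$
The modes of $p$ are $(m,n)=(\pm k,0)$ and $(\pm1,\pm1)$. Thus the real and imaginary parts of its Fourier coefficients in $y$ are sinusoids in $x$, of frequency $1$ or $\kappa$. It follows that
\begin{equation}\label{convex}
\sigma^2\mbox{ is a convex combination of functions }2\sin^2(\nu x+\varphi)\,,\quad\nu\in\{1,\kappa\}\,.
\end{equation}

\begin{proposition}\label{choice}~\\
There is an $i\in\mathcal I$ with $a_i\neq0$ for which the following holds. Take $D=D_i$ and $u=|a_i|u_i$ in Section \ref{s4}, and let
$$
\rho(x)^2=\int_{J(x)}\big(|r|^2+|r_y|^2\big)\,dy\,.
$$
Then $g\leq1.6$ and $\av{\rho/g}\leq\frac12$.
\end{proposition}
{\bf Proof.}\\
Some $a_i$ with $i\in\mathcal I$ is nonzero. Otherwise \eqref{cost} would give $r=0$, and the analytic function $w=p$ would vanish on an open set. By Lemma \ref{rem} and \eqref{cost},
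$$
\sum_{i\in\mathcal I}\int_{D_i}\big(|r|^2+|r_y|^2\big)\leq\frac L4\sum_{i\in\mathcal I}|a_i|^2\mu_i^2\,.
$$
So for at least one $i\in\mathcal I$ with $a_i\neq0$ we have
$$\av{\rho^2}\leq\frac14|a_i|^2\mu_i^2=\frac1{4\av{g^{-2}}}\,.$$
The Cauchy--Schwarz inequality gives $\av{\rho/g}\leq\frac12$.

Next, $\|w\|^2\leq\frac{120}{119}L$. Hence $\|r(x,\cdot)\|^2\leq\frac4{119}$, by \eqref{cost2} and Lemma \ref{rem}. As $\sigma\leq\sqrt2$ by \eqref{convex}, we get
$$g\leq\|w(x,\cdot)\|\leq\sqrt2+\sqrt{4/119}<1.6\,.$$
\finbox

\section{End of the proof of Proposition \ref{key} for $k\geq5$}\label{s6}
By Lemma \ref{nowind}, it is enough to show that no domain winds. Suppose the contrary, and take $D$ and $u$ as in Proposition \ref{choice}. We shall contradict \eqref{width}.

A trigonometric polynomial of degree one cannot be too small on an arc. This elementary inequality of Remez type gives the lower bound on $g$ that Lemma \ref{calib} requires.

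\begin{lemma}\label{remez}~\\
For almost every $x$, we have $\sigma\leq2.16\,U^{5/4}\,(g+\rho/4)$.
\end{lemma}
{\bf Proof.}\\
By \eqref{arc}, $J(x)$ contains an arc $I$ of length $d=\pi/\sqrt U\leq\pi/4$. Measure $y$ from the midpoint of $I$ and write
$$
p(x,y)=\alpha+\beta_1\cos\eta y+\beta_2\sin\eta y\,,\qquad\beta=\big(|\beta_1|^2+|\beta_2|^2\big)^{1/2}\,.
$$
Then $\sigma^2=h|\alpha|^2+\frac h2\beta^2$ and $|\alpha|\leq\beta+d^{-1/2}\|p\|_{L^2(I)}$. Hence
$$
\sigma\leq\sqrt{3h/2}\;\beta+\sqrt{h/d}\;\|p\|_{L^2(I)}\,.
$$
On $I$, the functions $\cos\eta y$ and $\sin\eta y$ are orthogonal, and $\cos\eta y\geq|\sin\eta y|\geq0.974\,\eta|y|$. Therefore
$$
\|p_y\|_{L^2(I)}\geq0.974\,\eta^2\beta\,\sqrt{d^3/12}\,.
$$
Since $h\leq6.42$ and $\eta^2\geq0.96$, these two inequalities give
$$
\sigma\leq2.07\,U^{3/4}\|p_y\|_{L^2(I)}+1.43\,U^{1/4}\|p\|_{L^2(I)}\,.
$$
In $D$ we have $|w|=u$ and $|w_y|=|u_y|$, because $\theta_i$ depends only on $x$. Thus
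$$
\|p\|_{L^2(I)}\leq g+\|r\|_{L^2(I)}\,,\qquad\|p_y\|_{L^2(I)}\leq U^{1/2}g+\|r_y\|_{L^2(I)}\,.
$$
Using $U\geq16$, we conclude that
$$
\sigma\leq\Big(2.07+\frac{1.43}{16}\Big)U^{5/4}g+\Big(2.07^2+\frac{1.43^2}{16}\Big)^{1/2}U^{3/4}\rho\leq2.16\,U^{5/4}\Big(g+\frac\rho4\Big)\,.
$$
\finbox

\medskip
We insert this in \eqref{lower}. Since $2.16\cdot1.6<0.9\cdot1.31^5$, Lemma \ref{remez} gives
$$
1.31\,t^{1/5}U^{1/4}\geq\Big(\frac\sigma{0.9}\Big)^{1/5}\Big(1+\frac\rho{4g}\Big)^{-1/5}\,.
$$
Put $H(z)=\min\big(1,(z/0.81)^{1/10}\big)$. As $(1+z)^{-1/5}\geq1-z/5$ for $z\geq0$, Lemma \ref{calib} and Proposition \ref{choice} yield
\begin{equation}\label{final}
\tfrac12\av\ell\geq\av{H(\sigma^2)}-\tfrac1{20}\av{\rho/g}\geq\av{H(\sigma^2)}-0.025\,.
\end{equation}
Let $x_*=\arcsin(0.9/\sqrt2)<0.69$. The function $H$ is concave, and $\sin x/\sin x_*\geq x/x_*$ on $[0,x_*]$. By \eqref{convex},
$$
\av{H(\sigma^2)}\geq\frac2\pi\int_0^{\pi/2}H(2\sin^2x)\,dx\geq\frac2\pi\Big(\frac56\,x_*+\frac\pi2-x_*\Big)=1-\frac{x_*}{3\pi}>0.926\,.
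$$
So \eqref{final} gives $\av\ell>1.8$, in contradiction with \eqref{width}. Proposition \ref{key} is proved for $k\geq5$.\finbox

\section{The case $k=3$}\label{s7}
Here $L=3\pi$, $h=2\pi$ and $\eta=1$. We distinguish two cases.

\paragraph{One of the domains does not wind.}~\\
Say it is $D_1$. Using $\xi_1$, we lift $D_1$ and $u_1$ to $\mathbb R\times(\mathbb R/h\mathbb Z)$. The function $f$ associated with the lift satisfies \eqref{fpp} and belongs to $W^{2,1}(\mathbb R)$. So $f$ and $f'$ tend to zero at infinity, and $f$ has a positive maximum. After a translation, this maximum is attained at $x=0$, and $f'(0)=0$. Integrating \eqref{fpp} over each half-line shows that both functions
$$
u_1^\pm=u_1\,{\bf 1}_{\{\pm\xi_1>0\}}
$$
have Rayleigh quotient $\lambda(D_1)$. They are nonzero because $f(0)>0$.

We now cut the torus along $x=0$ and obtain the cylinder $Z=(0,L)\times(\mathbb R/h\mathbb Z)$. The sign of $\xi_1$ is locally constant in $D_1\cap Z$, so $u_1^\pm\in H^1(Z)$. We thus have four functions $u_1^+,u_1^-,u_2,u_3$ in $H^1(Z)$, carried by disjoint open sets and with Rayleigh quotients at most $1$.

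The Neumann eigenvalues of $Z$ are $m^2/9+n^2$, with $m\geq0$ and $n\in\mathbb Z$. Only three of them are less than $1$. Some nonzero combination of our four functions is orthogonal to the three corresponding eigenfunctions. By the minimax principle it is an eigenfunction with eigenvalue $1$. It is therefore analytic, and none of the four coefficients vanishes. This forces $\lambda(D_i)=1$ for $i=1,2,3$.

\paragraph{All three domains wind.}~\\
Every vertical circle then meets all three domains. In particular no domain contains a vertical circle. By Lemma \ref{osc} and \eqref{cost}, the function $w$ of Section \ref{s5} satisfies $Q(w)\leq\|w\|^2/45$. Write
$$
w=h^{-1/2}\sum_nw_n(x)e^{\ii ny}\,,\qquad G(x)=\sum_{n\neq0}\Big(n^2-\frac89\Big)|w_n(x)|^2\,.
$$
Since $w$ is admissible and $q_{mn}\geq n^2-\frac89$, we have $\int_0^LG\leq Q(w)$.

Three disjoint nonempty open sets cannot cover a circle. So $w(x,\cdot)$ has a zero for almost every $x$, and
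$$
|w_0|^2\leq\Big(\sum_{n\neq0}|w_n|\Big)^2\leq G\sum_{n\neq0}\frac1{n^2-8/9}\leq\Big(18+\frac32\Big)G\,.
$$
Moreover $\sum_{n\neq0}|w_n|^2\leq9G$. Hence
$$\|w\|^2\leq28.5\,Q(w)\leq\frac{28.5}{45}\|w\|^2\,,$$
which is impossible. This completes the proof of Proposition \ref{key}.\finbox

\begin{remark}~\\
On the torus corresponding to $k=3$ and $b=1/\sqrt2$, the argument of Proposition \ref{area} only gives $\av\ell<2.81$. This is too weak for the method of Section \ref{s6}. The Neumann cut also fails for $b>2/3$, since two more eigenvalues of $Z$ then fall below $1$.
\end{remark}

\section{End of the proof of Theorem \ref{main} and consequences}\label{s8}
\paragraph{Proof of (i) and (ii).}~\\
Let $b\leq b_k^*$, and let $\mathcal D$ be a $k$-partition of $T(1,b)$ with $\Lambda_k(\mathcal D)\leq k^2\pi^2$ and ground states $u_i$. The map $(x,y)\mapsto(Lx,hy/b)$ sends $\mathcal D$ to a partition of $T$. It sends $u_i$ to a function with Rayleigh quotient
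$$
\frac{\int\big((\partial_xu_i)^2+(b/b_k^*)^2(\partial_yu_i)^2\big)}{k^2\pi^2\int u_i^2}\leq\frac{\lambda(D_i)}{k^2\pi^2}\leq1\,.
$$
By Proposition \ref{key}, both inequalities are equalities. This proves (i).

If $b<b_k^*$, equality also forces $\partial_yu_i=0$. Up to a null set, $D_i$ is then the product of an open set $A_i\subset\mathbb R/\mathbb Z$ with the vertical circle. Each $A_i$ contains an arc of length $1/k$, because $\lambda(D_i)=k^2\pi^2$. The $A_i$ are disjoint, so they are $k$ equal arcs. This proves (ii).\finbox

\paragraph{Proof of (iii).}~\\
This statement is due to \cite{BL}; here is a direct argument. For any odd $k\geq3$, take $\eta^2=1-\kappa^2$ and consider on $T(k\pi,2\pi/\eta)$ the antiperiodic function
\begin{equation}\label{wavy}
p=\cos x+\tfrac12\cos\kappa x\,\cos\eta y\,,\qquad-\Delta p=p\,.
\end{equation}
It can vanish only where $|\cos x|\leq\frac12$, and there $p_x\neq0$. For each $y$ it therefore has exactly one zero in each interval $j\pi<x<(j+1)\pi$. Its zero set divides the torus into $k$ domains, each with ground state $|p|$ and eigenvalue $1$. In none of them is $p$ independent of $y$. So any stretching in the $y$-direction strictly lowers all $k$ eigenvalues.\finbox

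\begin{remark}~\\
For $k\geq5$ and $b=b_k$, the proof describes all minimal partitions. No domain winds, and the coefficients in Lemma \ref{nowind} can be chosen real. Thus, after dilation and up to null sets, the minimal partitions are exactly the nodal partitions with $k$ domains of the real functions in the span of $e^{\pm\ii x}$ and $e^{\ii(\pm\kappa x\pm\eta y)}$. In particular the candidate constructed for $k=5$ in \cite[Section 2.3]{BL} is minimal.
\end{remark}

Finally, consider the cylinder $C(b)=(\mathbb R/\mathbb Z)\times[0,b]$, partitioned into relatively open sets, with the Neumann condition on $\partial C(b)$. Let $\mathfrak L_k^N(C(b))$ be the minimal energy. In \cite{HHO2} the equality $\mathfrak L_k^N(C(b))=k^2\pi^2$ is proved for $b^{-2}\geq(3k+1)(k-1)$ when $k\equiv3\pmod4$, and for $b^{-2}\geq(3k-1)(k+1)$ when $k\equiv1\pmod4$.

\begin{corollary}~\\
For odd $k\geq5$, we have $\mathfrak L_k^N(C(b))=k^2\pi^2$ if and only if $b\leq1/\sqrt{k^2-1}$. For $k=3$ the equality holds when $b\leq1/3$.
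\end{corollary}
{\bf Proof.}\\
Reflect a partition of $C(b)$ across the boundary, and keep one component of each doubled domain. This gives a $k$-partition of $T(1,2b)$ with no larger energy, and (i) applies. For the converse, the function \eqref{wavy} satisfies the Neumann condition at $y=0$ and $y=\pi/\eta$, so the proof of (iii) carries over.\finbox

\end{document}
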